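\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{\hfill$\Box$\vspace{1.5ex}}
\newcommand{\pf}{\noindent\textit{Proof. }}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{ODD-DIMENSIONAL INTERSECTIONS OF THREE REAL QUADRICS WITH ASYMPTOTICALLY MAXIMAL BETTI NUMBERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For even $N$, the Smith inequality bounds each Betti number of a nonsingular intersection of three quadrics in $\R P^N$ by $\frac12N^2+O(N)$. We prove that the true maximum of the $i$-th Betti number is $(\frac7{16}+o(1))N^2$ when $i$ tends to infinity and $i/N$ tends to a limit smaller than $\frac13$. The threshold $\frac13$ is optimal: beyond it the leading coefficient exceeds $\frac7{16}$, and it reaches $\frac12$ near the middle dimension. The upper bound comes from an inequality of Petrovsky type for the deep ovals of plane curves of odd degree.
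\end{abstract}

\section{Introduction}

The real part $X\subset\R P^N$ of a nonsingular complete intersection of three real quadrics is a closed manifold of dimension $N-3$. We write $b_i(X)$ for its $i$-th Betti number with coefficients in $\Z/2\Z$, and $B_i(N)$ for the largest possible value of $b_i(X)$. The singular members of the net spanned by the three quadrics form a plane curve of degree $N+1$, called the \textit{spectral curve}.

How does $B_i(N)$ grow? This is Harnack's problem for nets of quadrics. A.~Agrachev \cite{Ag} expressed the homology of $X$ in terms of the signatures of the forms in the net, and A.~Barvinok \cite{Ba} bounded the total Betti number by a polynomial in $N$. S.~Basu and M.~Kettner \cite{BK} lowered the degree of this polynomial, and observed that their method, based on the Smith inequality, cannot give better bounds for individual Betti numbers. A.~Lerario \cite{Le} proved that the total Betti number is at most $N(N+1)$, even for singular intersections. The case $i=0$ was studied by A.~Degtyarev, I.~Itenberg and V.~Kharlamov \cite{DIK}, who obtained
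$$\tfrac14N^2+O(N)\le B_0(N)\le\tfrac38N^2+O(N).$$
Their lower bound was later improved by S.~Orevkov \cite{Or}.

The problem depends on the parity of $N$. If $N$ is odd, the spectral curve has even degree, and the inequalities of I.~G.~Petrovsky \cite{Pe} apply to it. Together with Harnack's theorem, they give $B_i(N)\le\frac7{16}N^2+O(N)$ for all $i$ below the middle dimension. If $N$ is even, the equation of the spectral curve has no sign on $\R P^2$, and this argument breaks down. The Smith inequality and Poincar\'e duality give $B_i(N)\le\frac12N^2+O(N)$, and for large $i$ we know of no better bound in the literature.

We treat the case of even $N$, and show that the behavior of $B_i(N)$ changes at $i=N/3$. By Poincar\'e duality, it suffices to consider $i\le\frac N2-2$.

\begin{thm}\label{main}
Let $N$ tend to infinity through even values, and let $i\le\frac N2-2$ vary with $N$ in such a way that $i\to\infty$ and $i/N\to\tau$.
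\begin{enumerate}
\item If $\tau<\frac13$, then
$$\lim\frac{B_i(N)}{N^2}=\frac7{16}.$$
\item If $\tau\ge\frac13$, then
$$\liminf\frac{B_i(N)}{N^2}\ge\frac7{16}+\frac{(3\tau-1)^2}4.$$
For $\tau=\frac12$, the limit exists and equals $\frac12$.
\end{enumerate}
\end{thm}
\pf The lower bounds are Corollary \ref{lower}. The upper bound $\frac7{16}$ is Corollary \ref{upper}, and the upper bound $\frac12$ is contained in Proposition \ref{betti}.\qed

Two cases are not settled here. For $\frac13\le\tau<\frac12$, we do not know whether our lower bound is sharp. The theorem also says nothing about bounded $i$; the estimate of \cite{DIK} shows that its first assertion fails for $i=0$.

Section \ref{nets} translates the problem into one about plane curves. In section \ref{constr} we prove the lower bounds, by placing many copies of the curves of E.~Brugall\'e \cite{Bru} inside a deep nest and, for $\tau>\frac13$, by distributing the ovals of a Harnack curve among four such nests. Section \ref{sep} contains a separation result for subsets of the sphere. In section \ref{petr} we use it to find a form of odd and bounded degree which is positive wherever the signature exceeds a third of the degree, with some margin. This restores Petrovsky's inequality and gives the upper bound. Section \ref{appl} records a consequence for plane curves of odd degree.

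\section{Nets of quadrics and signature functions}\label{nets}

From now on $N\ge6$ is even and $d=N+1$. Let $F$ be a real form of degree $d$ defining a nonsingular plane curve $C$, and let $\widetilde C$ be the zero set of $F$ on the unit sphere $S^2$. It consists of two antipodal circles over each oval of $C$, and of one circle over the one-sided component.

\begin{defi}
A signature function of $C$ is a locally constant function $\sigma$ on $S^2\setminus\widetilde C$, with odd integer values, which satisfies $\sigma(-x)=-\sigma(x)$ and changes by $\pm2$ across each circle of $\widetilde C$. For an odd integer $s$, we put
$$U_s=\{\sigma=s\},\qquad A_s=\overline{\{\sigma\ge s\}}.$$
\end{defi}

The residue of $\sigma$ modulo $4$ determines the sign of $F$. The two regions adjacent to the circle over the one-sided component are antipodal, so $\sigma=\pm1$ on them.

If a net of quadratic forms $q_x=x_1q_1+x_2q_2+x_3q_3$ has a nonsingular spectral curve, the signature of $q_x$ is a signature function of this curve. A small perturbation of a nonsingular intersection keeps its topology and makes its spectral curve nonsingular, so we consider only such nets. We use two results on them.

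\begin{thm}[{\cite{Ag}, \cite[sections 3 and 4]{DIK}}]\label{dik}
\hfill
\begin{enumerate}
\item There is a spectral sequence $E_2^{pq}=H^p(A_{2q+1-N})$, $q\ge0$, converging to $H^{p+q}(\R P^N\setminus X)$.
\item Let $\sigma$ be a signature function of $C$ which takes a value other than $\pm1$. After a small perturbation of $C$, there is a nonsingular intersection of three real quadrics with spectral curve $C$ and signature function $\sigma$.
\end{enumerate}
\end{thm}

\begin{prop}\label{betti}
Let $0\le i\le\frac N2-2$ and $s=N-3-2i$. Then
$$|b_i(X)-b_1(U_s)|\le2\qquad\textrm{and}\qquad b_0(A_{s+2})\le b_1(U_s)\le\frac{(d-1)(d-2)}2.$$
The last two inequalities hold for every signature function.
\end{prop}
\pf We have $s\ge1$, so $A_s\ne S^2$. The complement of $U_s$ is the disjoint union of $A_{s+2}$ and the closure of $S^2\setminus A_s$. Alexander duality therefore gives
$$b_1(U_s)=b_0(A_{s+2})+b_1(A_s).$$
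If $C$ has $l$ ovals, then $2b_1(U_s)=b_1(U_s)+b_1(U_{-s})\le b_1(S^2\setminus\widetilde C)=2l$, and Harnack's theorem bounds $l$.

The group $H^{N-1-i}(\R P^N\setminus X)$ is isomorphic to $H_{i+1}(\R P^N,X)$, so its dimension differs from $b_i(X)$ by at most $1$. The terms of total degree $N-1-i$ in the spectral sequence are $H^0(A_{s+2})$, $H^1(A_s)$ and $H^2(A_{s-2})$. All differentials go from the column $p=0$ to the column $p=2$, whose entries have dimension at most $1$. Hence the same dimension differs from $b_0(A_{s+2})+b_1(A_s)$ by at most $1$.\qed

We shall also need two classical restrictions on a nonsingular curve $\{G=0\}$ of even degree $k$ (see \cite{V1}).
\begin{itemize}
\item By the inequalities of Harnack and Petrovsky, the subset $\{G<0\}$ of $\R P^2$ has at most $\frac7{16}k^2$ connected components.
\item By the inequalities of V.~I.~Arnold \cite{Ar}, at most $(\frac k2-1)(\frac k2-2)+1$ ovals of the curve are nonempty, that is, surround another oval.
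\end{itemize}

\section{Construction of intersections with large Betti numbers}\label{constr}

Let $f$ be a continuous semialgebraic function on a surface. A \textit{well} of $f$ is a compact connected component of $\{f\le0\}$ on which $f$ takes a negative value. The wells of $f$ have disjoint compact neighborhoods on whose boundaries $f$ is positive. So every function close enough to $f$ on these neighborhoods has a well in each of them.

We start with two auxiliary polynomials, both obtained by Viro's patchworking \cite{V2}. The first is built from the following curves. An oval is called \textit{even} if an even number of ovals surround it, and \textit{odd} otherwise.

\begin{thm}[Brugall\'e \cite{Bru}]\label{bru}
There are nonsingular real plane curves of every degree $2k$ with $\frac74k^2+o(k^2)$ even ovals.
\end{thm}

\begin{lemma}\label{trapezoid}
For $1\le r\le n$, there is a real polynomial $H_{n,r}(X,Y)$ of degree $n$, and of degree $r$ in $Y$, with the following properties:
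\begin{itemize}
\item for $|X|$ large, $H_{n,r}(X,\cdot)$ has $r$ simple real roots;
\item its number $w_{n,r}$ of wells in $\R^2$ is at least $\frac7{16}\left(n^2-(n-r)^2\right)-o(n^2)$, uniformly in $r$.
\end{itemize}
\end{lemma}
\pf Let $k=\lfloor\sqrt n\rfloor$, and let $f(X,Y)$ be an equation, in generic coordinates, of the curve of degree $2k$ given by Theorem \ref{bru}. Choose its sign to be positive outside all ovals. The components of $\{f\le0\}$ in $\R P^2$ then correspond to the even ovals. At most $3k$ of them meet a coordinate line, so $f$ has $\frac74k^2+o(k^2)$ wells in $(\R^*)^2$.

Put $M=2k+6$. The lines $a\in M\Z$, $b\in M\Z$ and $a+b\in M\Z$ cut the $(a,b)$-plane into triangles, which are the domains of linearity of a convex function $\nu$. We keep the triangles contained in the trapezoid
$$a\ge0,\qquad 0\le b\le r,\qquad a+b\le n.$$
Their number is $(n^2-(n-r)^2)/M^2-O(n/M)$. Let $T$ be one of them and $(a_0,b_0)$ the vertex of its right angle. According to the direction in which $T$ points, put
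$$f_T=X^{a_0+2}Y^{b_0+2}f(X,Y)\qquad\textrm{or}\qquad f_T=X^{a_0-2}Y^{b_0-2}f(1/X,1/Y).$$
The exponents of $f_T$ lie in the interior of $T$. The monomial factor is a square, so $f_T$ has as many wells in $(\R^*)^2$ as $f$.

Write $\sum_Tf_T=\sum c_{ab}X^aY^b$ and set $H_t=\sum c_{ab}t^{\nu(a,b)}X^aY^b$ for $t>0$. If $\nu=\alpha a+\beta b+\gamma$ on $T$, then $t^{-\gamma}H_t(t^{-\alpha}X,t^{-\beta}Y)$ tends to $f_T$ as $t\to0$. Different triangles have different pairs $(\alpha,\beta)$. Hence, for small $t$, the wells of all the $f_T$ give distinct wells of $H_t$, and their number is as required.

The polynomial $H_t$ has degree less than $n$, and degree less than $r$ in $Y$. We obtain $H_{n,r}$ by adding a small nonzero multiple of $X^{n-r}\prod_{j=1}^r(Y-jX)$. This keeps the wells and gives the first property.\qed

The second polynomial is Harnack's curve, in the form described in \cite{IV}.

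\begin{lemma}\label{harnack}
For each odd $m$, there are a form $K$ of degree $m$ and four open octants of $S^2$, no two of them opposite, which together contain $\frac{(m-1)(m-2)}2$ wells of $K$.
\end{lemma}
\pf Let $K$ be the homogenization of $\sum_{a+b\le m}(-1)^{ab}t^{a^2+ab+b^2}X^aY^b$, with $t>0$ small. In the quadrant where $X$ and $Y$ have the signs $(-1)^u$ and $(-1)^v$, the term with exponent $(a,b)$ has the sign $(-1)^{uv}(-1)^{(a+v)(b+u)}$. Let $(a,b)$ be an interior lattice point of the Newton triangle, and take the quadrant in which $a+v$ and $b+u$ are odd. There the six neighbors of $(a,b)$ have the sign $(-1)^{uv}$, and $(a,b)$ has the opposite sign. By Viro's theorem, this gives an empty oval in that quadrant, with the sign $(-1)^{uv}$ just outside it. This sign depends only on the quadrant. Since $m$ is odd, it becomes positive in one of the two octants lying over the quadrant.\qed

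\begin{prop}\label{construction}
Let $n\ge r\ge1$ and $h\ge1$ be integers, and assume that we are in one of the following two cases.
\begin{enumerate}
\item[(I)] $r=n$. We put $e=2h+2$ and $W=e^2w_{n,r}$.
\item[(II)] $r<n$ and $r$ is odd. We put $e=6h+2$, $m=(n-r-1)e+1$ and $W=e^2w_{n,r}+\frac{(m-1)(m-2)}2$.
\end{enumerate}
If $ne\le N$ and $1\le N-3-2i\le2rh-1$, then $B_i(N)\ge W-2$.
\end{prop}
\pf We may assume $W>0$. We work with polynomials in $x,y,z$ restricted to $S^2$. An odd polynomial of degree at most $d$ agrees there with a form of degree $d$.

In case (I), put $\mu=z$ and $K=0$. In case (II), put $\mu=xyz$ and take $K$ from Lemma \ref{harnack}. We call the components of $\{\mu\ne0\}$ \textit{cells}. We select one cell in each pair of opposite cells: a hemisphere in case (I), and the octants of Lemma \ref{harnack} in case (II).

\vspace{1ex}
\noindent\textit{Step 1: nests and an oscillating oval.} Let $E$ be a quadratic form whose zero set consists of a small circle $S$ in a selected cell and of $-S$. In case (II), choose $S$ disjoint from the wells of $K$. Put
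$$P_0=\prod_{j=1}^h(\mu^2-j\eta),$$
with $\eta>0$ small. This is an even polynomial of degree $e-2$. Its zero set consists of $h$ nested circles in each cell, and the innermost circles enclose $S$ and, in case (II), the wells given by Lemma \ref{harnack}.

We now perturb as in Hilbert's classical construction. Let $\Lambda$ be a product of $e$ linear forms having $2e$ simple zeros on $S$, and put $P=P_0E+\delta\Lambda$, with $\delta>0$ small. Then $0$ is a regular value of $P$. The set $Z=\{P=0\}$ consists of circles close to those of $P_0$, which we call the \textit{large circles}, and of two circles $\pm S'$ close to $\pm S$. The circle $S'$ crosses $S$ transversally at $2e$ points. Hence, for small $\delta'>0$, the even polynomial
$$Q=\prod_{j=1}^{e/2}(E-j\delta')$$
of degree $e$ has $e^2$ simple zeros on $S'$ and no zero on the large circles.

\vspace{1ex}
\noindent\textit{Step 2: the spectral curve.} Choose $\zeta=\pm z$ to be positive on $S'$; it does not vanish on $Z$. For $\lambda>0$, consider the function
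$$g(p,Y)=\zeta(p)\,H_{n,r}(Q(p)/\lambda,Y)$$
on $Z\times\R$. If $\lambda$ is small, $|Q|/\lambda$ is large on the large circles. So over each of them $g$ vanishes transversally along $r$ disjoint sections. Moreover, near each zero of $Q$ on $S'$, the function $Q/\lambda$ maps a short arc diffeomorphically onto an interval containing in its interior the abscissas of all wells of $H_{n,r}$. So $g$ has at least $e^2w_{n,r}$ wells over $S'$. Fix such a $\lambda$, and for $c>0$ put
$$F_c=KP^{r+1}+c^{\,r+\frac12}\,\zeta\,H_{n,r}(Q/\lambda,P/c).$$
This is an odd polynomial of degree at most $ne+1\le d$.

Let $c$ tend to $0$. On a tubular neighborhood of $Z$, use as coordinates the projection $p$ to $Z$ and $Y=P/c$. Then $c^{-r-\frac12}F_c$ tends to $g$, together with its first derivatives, on compact subsets of $Z\times\R$. On compact subsets of $S^2\setminus Z$, the polynomial $F_c$ tends to $KP^{r+1}$, because $H_{n,r}$ has degree $r$ in $Y$. In case (II) the factor $P^{r+1}$ is positive there, so the wells of $K$ persist.

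Thus, for small $c$, the zero set of $F_c$ contains $rh$ nested circles in each selected cell, along which $F_c$ vanishes transversally. The innermost ones enclose altogether at least $W$ wells. The same holds for a nearby form $F$ of degree $d$ which defines a nonsingular curve $C$.

\vspace{1ex}
\noindent\textit{Step 3: the signature function.} Put $s=N-3-2i$. Let $\sigma_0=\pm\,\mathrm{sign}\,F$, with the sign chosen so that $\sigma_0\equiv s\bmod4$ where $F>0$. In each selected cell, let $\Delta$ be the disk bounded by the outermost of the $rh$ circles, and let $\sigma_\Delta$ be the value of $\sigma_0$ just outside $\Delta$. If a point of $\Delta\setminus\widetilde C$ is surrounded by $j$ circles of $\widetilde C\cap\overline\Delta$, put $u=\sigma_\Delta+2j$ at this point. Then $u\equiv\sigma_0\bmod4$.

On $\Delta$, let $\sigma=u$ where $u\le s$; where $u>s$, let $\sigma$ be the element of $\{s,s+2\}$ congruent to $u$ modulo $4$. Extend $\sigma$ to the disks $-\Delta$ as an odd function, and by $\sigma_0$ to the rest of the sphere. We obtain a signature function of $C$.

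Inside the innermost circles we have $u\ge2rh-1\ge s$. So there $\sigma=s$ where $F>0$, and $\sigma=s+2$ where $F<0$. The $W$ wells are therefore components of $A_{s+2}$. By Theorem \ref{dik}, $\sigma$ comes from a nonsingular intersection $X$, and $b_i(X)\ge W-2$ by Proposition \ref{betti}.\qed

\begin{cor}\label{lower}
Under the assumptions of Theorem \ref{main}, one has $\liminf B_i(N)/N^2\ge\frac7{16}$. If $\tau>\frac13$, then $\liminf B_i(N)/N^2\ge\frac7{16}+\frac{(3\tau-1)^2}4$.
\end{cor}
\pf For the first bound, apply case (I) with $n=\lfloor\min(i/2,\sqrt N)\rfloor$ and with the largest $h$ such that $ne\le N$. Then $ne>N-2n$, so that
$$2nh-1=ne-2n-1\ge N-4n\ge N-3-2i.$$
Since $n\to\infty$ and $ne/N\to1$, we get $W\ge(\frac7{16}-o(1))N^2$.

For the second bound, apply case (II) with $n=\lfloor\sqrt N\rfloor$, with the largest $h$ such that $ne\le N$, and with the smallest odd $r$ such that $2rh-1\ge N-3-2i$. Then $ne/N\to1$ and $r/n\to3(1-2\tau)<1$. Both $(n-r)/n$ and $m/N$ tend to $\rho=6\tau-2$. Hence
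$$\liminf\frac W{N^2}\ge\frac7{16}(1-\rho^2)+\frac{\rho^2}2=\frac7{16}+\frac{(3\tau-1)^2}4.$$
\qed

\section{Separation by forms of odd degree}\label{sep}

The aim of this section is the following statement. Its point is that the degree does not depend on the sets.

\begin{prop}\label{separation}
For each $m$ there is an odd integer $D(m)$ with the following property. Let $K_1,\ldots,K_m$ be compact subsets of $S^2$ such that the union of any three of them, not necessarily distinct, lies in an open hemisphere. Then some form of degree $D(m)$ is positive on $K_1\cup\ldots\cup K_m$.
\end{prop}

We use the theory of spaces of orderings, for which we refer to \cite[chapters IV and VI]{ABR}. Let $R$ be a real closed field and $\mathcal X$ the space of orderings of $R(x,y)$. Each nonzero element of $R(x,y)$ defines a \textit{sign function} on $\mathcal X$. Two subsets of $\mathcal X$ are \textit{separable} if some sign function is positive on the first and negative on the second. We need three facts.
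\begin{itemize}
\item Two disjoint constructible subsets of $\mathcal X$ are separable if their traces on every finite subspace are separable (L.~Br\"ocker \cite{Bro}).
\item A finite space of orderings with more than one point is a sum of two smaller subspaces, on which sign functions can be chosen independently, or an extension $\mathcal Y'\times\{\pm1\}$ of a space $\mathcal Y'$. In the latter case its sign functions are $(\alpha,\varepsilon)\mapsto g(\alpha)$ and $(\alpha,\varepsilon)\mapsto\varepsilon g(\alpha)$, where $g$ is a sign function of $\mathcal Y'$ (M.~Marshall \cite{Ma}).
\item The fans of $\mathcal X$ have at most four elements. On a finite space without four-element fans, every function with values $\pm1$ is a sign function.
\end{itemize}
The next lemma is a standard consequence of these facts.

\begin{lemma}\label{four}
Two disjoint constructible subsets of $\mathcal X$ are separable if their traces on every set of at most four orderings are separable.
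\end{lemma}
\pf Otherwise, take a smallest finite subspace $\mathcal Y$ on which the traces are not separable. It is neither a point nor a sum, so $\mathcal Y=\mathcal Y'\times\{\pm1\}$. A four-element fan of $\mathcal Y'$ would give an eight-element fan of $\mathcal X$. Hence every function $\mathcal Y'\to\{\pm1\}$ is a sign function. Since no function $g(\alpha)$ separates the traces, there is an $\alpha$ such that opposite signs are prescribed at $(\alpha,1)$ and $(\alpha,-1)$. Since no function $\varepsilon g(\alpha)$ separates them, there is a $\beta$ such that equal signs are prescribed at $(\beta,1)$ and $(\beta,-1)$. The traces on these four orderings are not separable.\qed

Suppose that a linear form $\ell_T$ on $R^3$ is given for each nonempty set $T\subset\{1,\ldots,m\}$ with at most three elements. Define open cones
$$\Pi_a=\{\ell_T>0\textrm{ for all }T\textrm{ containing }a\},\qquad 1\le a\le m.$$

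\begin{lemma}\label{cones}
Some nonzero form of odd degree over $R$ is nonnegative on $\Pi_1\cup\ldots\cup\Pi_m$.
\end{lemma}
\pf We first show that the union of at most four of the cones carries a positive form of degree $1$ or $3$. This is clear for at most three cones, so consider four nonempty ones, say $\Pi_1,\ldots,\Pi_4$. For $b=1,\ldots,4$, let $\ell_b=\ell_{\{1,2,3,4\}\setminus\{b\}}$; it is positive on $\Pi_a$ for $a\ne b$. There is a nontrivial relation $\sum c_b\ell_b=0$.

If the $c_b$ take both signs, then
$$\sum_{c_b>0}c_b\ell_b=\sum_{c_b<0}|c_b|\ell_b.$$
Each index $a$ is missing from one of the two sides, so this form is positive on all four cones. Otherwise, we may assume that all $c_b\ge0$. Evaluating the relation on $\Pi_a$ shows that $c_a\ne0$. After rescaling, $\ell_1+\ell_2+\ell_3+\ell_4=0$. Then the cubic
$$(\ell_1+\ell_2)(\ell_1+\ell_3)(\ell_2+\ell_3)$$
has three positive factors on $\Pi_4$, and one positive and two negative factors on each of the other cones.

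Now put $z=1$. Let $\mathcal A$ be the set of orderings of $R(x,y)$ which satisfy the inequalities defining one of the $\Pi_a$, and define $\mathcal B$ in the same way from the cones $-\Pi_a$. These sets are constructible, and they are disjoint thanks to the forms $\ell_{\{a,b\}}$. The signs computed above hold in any ordered extension of $R$, so Lemma \ref{four} applies. After multiplication by a square, we get a nonzero polynomial $f(x,y)$ which is positive on $\mathcal A$ and negative on $\mathcal B$.

A system of strict polynomial inequalities with a solution in $R^2$ is satisfied by some ordering of $R(x,y)$. Hence, in the plane $z=1$, we have $f\ge0$ on each $\Pi_a$ and $f\le0$ on each $-\Pi_a$. For any odd $D\ge\deg f$, the form $z^Df(x/z,y/z)$ is then nonnegative on each $\Pi_a$.\qed

\noindent\textit{Proof of Proposition \ref{separation}. }For odd $D$, let $\Phi_D$ be the assertion that some nonzero form of degree $D$ is nonnegative on $\bigcup\Pi_a$. It is a first-order condition on the coefficients of the $\ell_T$, and it implies $\Phi_{D+2}$. Suppose that for each $D$ it fails for some real coefficients. Then over an ultrapower $R$ of $\R$ there are coefficients for which all the $\Phi_D$ fail, contrary to Lemma \ref{cones}. So there is an odd $D=D(m)$ such that $\Phi_D$ holds for all real coefficients.

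Choose $\ell_T$ to be positive on $\bigcup_{a\in T}K_a$, so that $K_a\subset\Pi_a$. Let $L_0$ be the form given by $\Phi_D$. All rotations $g$ in a small neighborhood of the identity map each $K_a$ into $\Pi_a$. Since $L_0$ does not vanish on any nonempty open set, the average of $L_0\circ g$ over this neighborhood is positive on each $K_a$.\qed

\section{A Petrovsky inequality in odd degree}\label{petr}

To apply Proposition \ref{separation}, we have to cover the region of large signature by a bounded number of connected sets. A \textit{chain} of length $l$ is a sequence of $l$ ovals of a curve, each of which, except the first, is the innermost oval surrounding the previous one. The next proof uses the Borsuk--Ulam theorem in a space of polynomials, as in the polynomial ham sandwich theorem of Stone and Tukey.

\begin{lemma}\label{chains}
For each $\varepsilon>0$ there is an integer $m(\varepsilon)$ such that a nonsingular curve $C$ of odd degree $d$ has at most $m(\varepsilon)$ pairwise disjoint chains of length at least $\varepsilon d$.
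\end{lemma}
\pf By Harnack's theorem, we may assume that $\varepsilon d\ge8$. Consider $m\ge2$ such chains. Split each of them into four consecutive subchains of length at least $\max(2,\varepsilon d/8)$. The first and the last oval of a subchain bound a closed annulus in $\R P^2$, and we get $4m$ annuli.

Let $k$ be the smallest even integer with $\binom{k+2}2>4m$. Then $k\ge4$ and $\binom k2\le4m$. The curve $C$ has at least $8m$ ovals, so $k<d$ by Harnack's theorem. A form $f$ of degree $k$, restricted to $S^2$, defines a function on $\R P^2$. For each annulus $Z$, put
$$\lambda_Z(f)=\sup_\gamma\,\min_\gamma f,$$
where $\gamma$ runs over the simple closed curves in $Z$ that are not contractible in $Z$. The function $\lambda_Z(f)-\lambda_Z(-f)$ is continuous and odd in $f$. By the Borsuk--Ulam theorem, there is an $f\ne0$ with $\lambda_Z(f)=\lambda_Z(-f)$ for all $4m$ annuli.

If this common value is at most $0$, then $f$ has a zero on each oval of the corresponding subchain. The curve $C$ is irreducible and $k<d$, so by B\'ezout's theorem the number $c$ of such annuli is at most $8k/\varepsilon$.

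Each of the other annuli contains two noncontractible simple closed curves, with $f>0$ on one and $f<0$ on the other. Let $C'$ be a nonsingular curve of degree $k$ close to $\{f=0\}$. It has an oval between these two curves, which separates the boundary circles of the annulus.

These $4m-c$ ovals of $C'$ are distinct. Indeed, two annuli from the same chain are disjoint. Suppose that one oval serves for two annuli $Z$ and $Z'$ from different chains. Their outer circles both surround this oval, so they are nested; say that the outer circle of $Z'$ lies inside that of $Z$. It also surrounds the inner circle of $Z$. So it belongs to the chain of $Z$, which is impossible.

The ovals of $C'$ obtained from one chain are nested, so at most one of them is empty. Arnold's inequalities give
$$3m-c\le\Big(\frac k2-1\Big)\Big(\frac k2-2\Big)+1\le\frac12\binom k2\le2m.$$
Hence $m\le c\le8k/\varepsilon\le8(1+\sqrt{8m})/\varepsilon$, which bounds $m$.\qed

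In the rest of this section, $\sigma$ is any signature function of a nonsingular curve $C=\{F=0\}$ of odd degree $d\ge7$. The threshold $\frac13$ enters through the following lemma.

\begin{lemma}\label{three}
Let $t>d/3$ be odd. The union of any three compact connected subsets of the interior of $A_t$ lies in an open hemisphere.
\end{lemma}
\pf Otherwise the origin lies in the convex hull of the union. By the theorem of Fenchel and Bunt \cite[Theorem 18]{Eg}, each point in the convex hull of a subset of $\R^3$ with at most three connected components is a convex combination of three points of that subset. The interior of $A_t$ contains no antipodal points. So it contains three points of a great circle which alternate with their antipodes. After a small move, the great circle is transversal to $\widetilde C$ and the points are not on $\widetilde C$. Along each of the six resulting arcs, $\sigma$ passes from a value at least $t$ to a value at most $-t$, or conversely. So the great circle meets $\widetilde C$ in at least $6t>2d$ points, contrary to B\'ezout's theorem.\qed

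\begin{prop}\label{deep}
For each $\varepsilon>0$ there is an integer $D$ such that, for all odd $s\ge(\frac13+\varepsilon)d$,
$$b_1(U_s)\le\frac7{16}(d+D)^2.$$
\end{prop}
\pf By Harnack's theorem, we may assume that $\varepsilon d\ge8$. We may also assume that $U_s$ is not empty. Let $t$ be the smallest odd integer greater than $d/3$, and put $l=(s-t-2)/2$. Then $l\ge\varepsilon d/2-2\ge\varepsilon d/4$.

Let $K_1,\ldots,K_m$ be the components of $A_{t+2}$ that meet $A_s$. Take a point of $K_a$ with $\sigma\ge s$, and cross one after another, going outwards, the lifts of the ovals which surround its image in $\R P^2$. We end in a region where $\sigma=\pm1$. Since $\sigma$ changes by $2$ at each crossing, there are at least $l$ crossings, and the first $l$ circles lie in $K_a$. They project to a chain of length $l$. The sets $\pm K_a$ are pairwise disjoint, so these $m$ chains are disjoint. By Lemma \ref{chains}, $m\le m(\varepsilon/4)$.

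The $K_a$ lie in the interior of $A_t$. By Lemma \ref{three} and Proposition \ref{separation}, some form $L$ of odd degree $D$, bounded in terms of $\varepsilon$, is positive on all of them, hence on a neighborhood of $A_s$.

We may assume that $F>0$ on $U_s$. The form $FL$ has even degree. It is positive on $U_s\cup-U_s$, and negative just across each boundary circle of this set. Let $\Gamma$ be the compact surface obtained by removing from $U_s$ an open collar of its boundary. The complement of $\Gamma\cup-\Gamma$ has $2b_1(U_s)+1$ components, and each of them contains a point where $FL<0$.

Let $G$ be a form close to $FL$ which defines a nonsingular curve. It is still positive on $\Gamma\cup-\Gamma$ and negative at these points. So $\{G<0\}$ has more than $2b_1(U_s)$ components in $S^2$, and more than $b_1(U_s)$ components in $\R P^2$. The inequalities of Harnack and Petrovsky now give the result.\qed

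\begin{cor}\label{upper}
For each $\varepsilon>0$ there is a constant $c_\varepsilon$ such that, for all even $N\ge6$ and all $i\le(\frac13-\varepsilon)N$,
$$B_i(N)\le\frac7{16}N^2+c_\varepsilon N.$$
\end{cor}
\pf For large $N$ we have $N-3-2i\ge(\frac13+\varepsilon)d$. Apply Propositions \ref{betti} and \ref{deep}.\qed

\section{Application to real plane curves of odd degree}\label{appl}

A curve of even degree $d$ has at most $\frac7{16}d^2$ even ovals and at most as many odd ones. In odd degree this fails, since Harnack's curve has $\frac{(d-1)(d-2)}2$ ovals and all of them are even. Proposition \ref{deep} shows that the bound survives for ovals which lie deep enough.

\begin{cor}
Fix $0<\varepsilon<\frac13$. Call an oval of a nonsingular real plane curve of odd degree $d$ deep if at least $(\frac16+\varepsilon)d$ ovals surround it. Then the curve has at most $\frac7{16}d^2+O(d)$ deep ovals of each parity. The constant $\frac7{16}$ cannot be lowered.
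\end{cor}
\pf Fix a parity, and let $j$ be the smallest integer of this parity with $j\ge(\frac16+\varepsilon)d$. Put $s=2j+1$. The circle over the one-sided component cuts $S^2$ into two disks. On one of them, at a point surrounded by $l$ circles, put $\sigma=2l+1$ if $l\le j$. If $l>j$, put $\sigma=s$ or $\sigma=s+2$ according as $l-j$ is even or odd. The odd extension of $\sigma$ is a signature function. The deep ovals of the chosen parity lift to the outer boundaries of distinct components of $A_{s+2}$. Propositions \ref{betti} and \ref{deep} bound their number.

For the last assertion, take the curve of case (I) of Proposition \ref{construction}, with $n=\lfloor\sqrt N\rfloor$ and $h$ as large as possible. It has $(\frac7{16}-o(1))d^2$ wells inside a single nest of $(\frac12-o(1))d$ ovals. Their outer boundaries are deep ovals of the same parity.\qed

\small
\begin{thebibliography}{ABR}

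\bibitem[Ag]{Ag} A.~A.~Agrachev. Homology of intersections of real quadrics. \textit{Soviet Math. Dokl.}, 37:493--496, 1988.

\bibitem[ABR]{ABR} C.~Andradas, L.~Br\"ocker and J.~M.~Ruiz. \textit{Constructible sets in real geometry}. Springer, 1996.

\bibitem[Ar]{Ar} V.~I.~Arnold. Distribution of ovals of the real plane algebraic curves, involutions of four-dimensional smooth manifolds, and the arithmetic of integer-valued quadratic forms. \textit{Funct. Anal. Appl.}, 5:169--176, 1971.

\bibitem[Ba]{Ba} A.~I.~Barvinok. On the Betti numbers of semialgebraic sets defined by few quadratic inequalities. \textit{Math. Z.}, 225:231--244, 1997.

\bibitem[BK]{BK} S.~Basu and M.~Kettner. A sharper estimate on the Betti numbers of sets defined by quadratic inequalities. \textit{Discrete Comput. Geom.}, 39:734--746, 2008.

\bibitem[Bro]{Bro} L.~Br\"ocker. On the separation of basic semialgebraic sets by polynomials. \textit{Manuscripta Math.}, 60:497--508, 1988.

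\bibitem[Bru]{Bru} E.~Brugall\'e. Real plane algebraic curves with asymptotically maximal number of even ovals. \textit{Duke Math. J.}, 131:575--587, 2006.

\bibitem[DIK]{DIK} A.~Degtyarev, I.~Itenberg and V.~Kharlamov. On the number of components of a complete intersection of real quadrics. In \textit{Perspectives in analysis, geometry, and topology}, Progr. Math. 296. Birkh\"auser, 2012. arXiv:0806.4077.

\bibitem[Eg]{Eg} H.~G.~Eggleston. \textit{Convexity}. Cambridge University Press, 1958.

\bibitem[IV]{IV} I.~Itenberg and O.~Viro. Patchworking algebraic curves disproves the Ragsdale conjecture. \textit{Math. Intelligencer}, 18(4):19--28, 1996.

\bibitem[Le]{Le} A.~Lerario. The total Betti number of the intersection of three real quadrics. \textit{Adv. Geom.}, 14, 2014. arXiv:1111.3847.

\bibitem[Ma]{Ma} M.~Marshall. Classification of finite spaces of orderings. \textit{Canad. J. Math.}, 31:320--330, 1979.

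\bibitem[Or]{Or} S.~Yu.~Orevkov. Some examples of real algebraic and real pseudoholomorphic curves. In \textit{Perspectives in analysis, geometry, and topology}, Progr. Math. 296. Birkh\"auser, 2012.

\bibitem[Pe]{Pe} I.~G.~Petrovsky. On the topology of real plane algebraic curves. \textit{Ann. of Math.}, 39:189--209, 1938.

\bibitem[V1]{V1} O.~Ya.~Viro. Progress in the topology of real algebraic varieties over the last six years. \textit{Russian Math. Surveys}, 41(3):55--82, 1986.

\bibitem[V2]{V2} O.~Ya.~Viro. Patchworking real algebraic varieties. arXiv:math/0611382.

\end{thebibliography}
\end{document}
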